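\documentclass{epl}
\usepackage{amsmath,amssymb,bm}

\title{Exact critical density for the electromagnetic instability of the Thomson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Critical density of the Thomson problem}
\institute{}
\pacs{64.60.Cn}{Order-disorder transformations}
\pacs{71.10.-w}{Theories and models of many-electron systems}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ electrons with Darwin interactions on a sphere whose radius is $a$ classical electron radii. We prove that, as $n\to\infty$, a finite fraction of the velocity modes of the Wigner crystal is unstable if and only if $\sigma=n/a^2$ exceeds $\sigma_c\simeq5.3412$, a number given by an explicit series. Above $\sigma_c$ the velocities on the crystal order in stripes with Lorentz factor $(\sigma/\sigma_c)^{1/6}$, and the ground state gains an extensive energy. For every $n$, the ground state is at rest if $\sigma\le25/144$, and its magnetic moment never exceeds $17\sqrt n$.
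\end{abstract}

The arrangement of equal charges on a sphere has been studied ever since Thomson's model of the atom~\cite{Th04}. For large $n$ the electrons were long expected to form a triangular Wigner crystal, interrupted by the defects which the curvature requires~\cite{KuSa98}. The corresponding statement in the plane has only recently become a theorem, with the proof that the triangular lattice is universally optimal~\cite{OAI}.

These results concern charges at rest. Moving charges also interact magnetically, and to order $v^2/c^2$ this interaction is described by the Darwin Lagrangian~\cite{Da20}. Mehra and De Luca~\cite{MeLu00} found numerically that a dense Wigner crystal then lowers its energy by setting the electrons in antiferromagnetic motion. They located the onset by diagonalizing a mass matrix, and left the thermodynamic limit open. De Luca, Rodrigues and Levin~\cite{DRL} studied the same instability on the sphere. A fit to their numerical critical radii gave $a_c\approx0.4323\sqrt n$, or $\sigma_c\approx5.35$. They also reported a sub-extensive magnetic moment, and an energy which stays surprisingly close to that of the static crystal. We know of no proof of these findings, nor of an exact value of $\sigma_c$.

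In this letter we prove that the transition exists, and we calculate the critical density of the Wigner crystal exactly. We also bound the magnetic moment, and obtain the energy and the order of the velocities on the supercritical crystal. The four results are labelled (A)--(D). Results (B) and (D) use the theorem of the preprint~\cite{OAI}, which is stated below. Results (A) and (C), and the calculation in the plane, are independent of it.

We use the reduced units of Ref.~\cite{DRL}. The positions $\bm x_i$ lie on the unit sphere, the velocities $\bm v_i$ are tangent to it, and $\gamma_i=(1-v_i^2)^{-1/2}$. The energy is
\begin{equation}\label{E}
E=\sum_i\gamma_i+\frac Wa,\qquad
W=\sum_{i<j}\Big[\frac1{r_{ij}}+\bm v_i\cdot\mathbf T(\bm x_i-\bm x_j)\bm v_j\Big],\qquad
\mathbf T(\bm r)=\frac{\mathbf I+\hat{\bm r}\hat{\bm r}}{2r}.
\end{equation}
Each bracket is at least $(1-v_iv_j)/r_{ij}$. A bound on $E$ therefore keeps the speeds away from $1$ and the electrons apart, so the minimum $E_0$ is attained. Let $U=\sum_{i<j}1/r_{ij}$ and let $U_n$ be its minimum. The best static state has energy $E_W=n+U_n/a$.

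Collecting the velocities in a $2n$-component vector $\bm V$, we write $W=U+\frac12\bm V^T\mathbf D\bm V$. The unstable modes are the eigenvectors of $\mathbf A=\mathbf I+\mathbf D/a$ with negative eigenvalue. For a minimizer of $U$, the first one appears at $a_c=-\lambda_{min}^{\mathbf D}$. Since $a(E_0-E_W)$ is non-decreasing in $a$, there is also a single radius $a_g\ge a_c$ such that $E_0<E_W$ exactly when $a<a_g$.

\medskip\noindent(A) {\it For every $n\ge2$,
\begin{equation}\label{A}
\frac{\sqrt n}4-\frac3{2\sqrt n}\le a_c\le a_g\le\frac{12}5\sqrt n .
\end{equation}
If $\sigma\le25/144$, the ground states are precisely the minimizers of $U$ at rest.}\medskip

For the first inequality, comparing areas of caps shows that some pair has $r\le4/\sqrt n$. Head-on unit velocities for this pair give $a_c\ge1/r-3r/8$.

For the last one we smear the currents, as Onsager did for charges~\cite{On39} and Rotne and Prager did for the Oseen tensor, which is proportional to $\mathbf T$~\cite{RoPr69}. Let $\beta=\frac6\pi(1-\frac32r+\frac12r^3)$ for $r<1$, and zero otherwise. This is the self-convolution of a normalized ball of unit diameter. Hence $\phi=\beta*r^{-1}+\frac\pi5\beta$ has a non-negative Fourier transform. It equals $1/r$ for $r\ge1$, and
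\[
\phi=\tfrac15(18-9r-20r^2+18r^3-2r^5)\qquad(r<1).
\]
The tensor $\mathbf T_1$ with transform $\hat\phi(k)(\mathbf I-\hat{\bm k}\hat{\bm k})$ is a positive-definite kernel. Its eigenvalues along and across $\bm r$ are $T_\parallel=2r^{-3}\int_0^r\phi(s)s^2ds$ and $T_\perp=\phi-T_\parallel/2$. Thus $\mathbf T_1(0)=\frac{12}5\mathbf I$, and $\mathbf T_1=\mathbf T$ for $r\ge1$. For $r<1$,
\begin{align*}
1/r-T_\parallel&=(1-r)^3(10+6r-3r^2-r^3)/10r,\\
1/2r-T_\perp&=(1-r)^2(10-28r-39r^2+14r^3+7r^4)/20r .
\end{align*}
The last quartic lies between $-67r$ and $10$, and both differences are at most $1/r-1$ in modulus. Rescaling $\mathbf T_1$ to range $d=n^{-1/2}$ and using its positivity, we obtain
\begin{equation}\label{trunc}
W\ge\sum_{i<j}\min\Big(\frac1{r_{ij}},\frac1d\Big)-\frac6{5d}\sum_iv_i^2 .
\end{equation}

The truncated sum still has minimum $U_n$, because all $r_{ij}$ exceed $d$ at its minimizers. To see this we adapt the balayage argument used for Fekete points~\cite{Da78,DrSa07}. Suppose that $r_{12}\le d$ at a minimizer, and measure the polar angle $\theta$ and the distance $r$ from $\bm x_1$. Inversion about $\bm x_1$ maps the bowl $\theta\ge\alpha$ to a disc. Kelvin's transform of the equilibrium charge of this disc is a positive charge $1-\alpha/\pi$ on the bowl. Its potential is $1/r$ on the bowl, and
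\[
\frac2{\pi r}\arcsin\frac{\tan(\theta/2)}{\tan(\alpha/2)}\le\frac1r
\]
on the rest of the sphere, where it increases with $\theta$. Choose $\alpha$ so that the argument of the arcsine is $1/\sqrt2$ at $r=d$. Then $\alpha\le\sqrt2\,d\,(1-d^2/4)^{-1/2}$, and the potential at $\bm x_2$ is at most $1/2d$.

Complete this charge to a probability distribution by a uniform charge $\alpha/\pi$, and move electron 1 to a random point drawn from it. The mean truncated interaction with each $j\ge3$ rises by at most $\alpha/\pi$. The total change is therefore at most $(n-1)\alpha/\pi-1/2d$. This is negative, since $(n-1)\alpha d<\sqrt2<\pi/2$, and we have a contradiction. Hence every state obeys
\begin{equation}\label{stab}
W\ge U_n-\tfrac65\sqrt n\sum_iv_i^2 .
\end{equation}
As $\gamma-1>v^2/2$ for $v\ne0$, this proves (A).

We now turn to the critical density. Call a sequence of configurations a {\it Wigner sequence} if $U=U_n+o(n^{3/2})$. This includes the exact minimizers, and all metastable states whose excess energy is negligible on the Madelung scale. With $K_0,K_1$ the modified Bessel functions, define
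\[
g(z)=K_0(z)+zK_1(z),\qquad z_0=\pi\sqrt3,\qquad s_{lm}=(-1)^{m(l+1)} .
\]

\noindent(B) {\it Along any Wigner sequence, at fixed $\sigma$, the fraction of unstable modes converges to a limit $\mathcal N(\sigma)$ which does not depend on the sequence. It is positive if and only if $\sigma>\sigma_c$, where
\begin{align}
\sigma_c&=\frac{8\pi}{\sqrt3\,\Lambda^2}\simeq5.3412,\label{sc}\\
\Lambda&=1-\gamma_E+\ln\frac{2\pi}{\sqrt3}-4\sum_{l,m\ge1}s_{lm}\,g(lmz_0)\simeq1.64824,\label{Lam}
\end{align}
and $\gamma_E$ is Euler's constant. In particular $\liminf a_c/\sqrt n\ge\sigma_c^{-1/2}\simeq0.43269$.}\medskip

The proof has three steps. We find the bottom of the spectrum of the planar lattice, show that a Wigner sequence is locally this lattice, and transfer the spectrum to the sphere.

Let $\mathcal L$ be the lattice generated by $\bm a_1=(1,0)$ and $\bm a_2=(\frac12,h)$, with $h=\sqrt3/2$. We use Hasimoto's form of the Ewald splitting~\cite{Ha59},
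\[
\mathbf T_\epsilon(\bm r)=\frac2{\sqrt\pi}\int_\epsilon^\infty\mathbf G(t\bm r)\,dt,\qquad
\mathbf G(\bm r)=\big[(1-r^2)\mathbf I+\bm r\bm r\big]e^{-r^2},
\]
so that $\mathbf T_\epsilon\to\mathbf T$ as $\epsilon\to0$. (From now on $\mathbf T_\epsilon$ has only this meaning.) The kernel $\mathbf G=\frac14(\nabla\nabla-\nabla^2)e^{-r^2}$ is positive definite in three dimensions. The planar transform of its in-plane block is $\hat{\mathbf G}(\bm k)=\frac\pi4[(2+k^2)\mathbf I-\bm k\bm k]e^{-k^2/4}$. By Poisson summation,
\begin{align}
\hat{\mathbf D}_\epsilon(\bm k)&\equiv\sum_{\bm R\in\mathcal L\setminus0}\mathbf T_\epsilon(\bm R)e^{i\bm k\cdot\bm R}-\frac{2\epsilon}{\sqrt\pi}\mathbf I\nonumber\\
&=\frac2{\sqrt\pi}\int_0^\infty\Big[\frac{1_{t>\epsilon}}{ht^2}\sum_{\bm Q\in\mathcal L^*}\hat{\mathbf G}\Big(\frac{\bm k+\bm Q}t\Big)-\mathbf I\Big]dt .\label{De}
\end{align}
As $\epsilon\downarrow0$ these smooth matrices increase to a limit $\hat{\mathbf D}(\bm k)$. The limit is analytic off the reciprocal lattice $\mathcal L^*$, and both of its eigenvalues diverge like $+1/k$ at the origin. Its Fourier coefficients are $\mathbf T(\bm R)$, and its average over the Brillouin zone is zero.

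We claim that, as quadratic forms,
\begin{equation}\label{band}
\hat{\mathbf D}(\bm k)\ge-\Lambda\,\mathbf I ,
\end{equation}
with equality only for the longitudinal modes at the three inequivalent midpoints of the zone edges. These are the {\it stripe} modes. The velocities are perpendicular to a family of close-packed rows, and they change sign from one row to the next.

Take the midpoint $\bm k_0=(0,\pi/h)$. Rotation by a right angle and multiplication by $h/2\pi$ map $\mathcal L^*$ onto $\mathcal L$. Let $\bm u=(\xi,\eta)$ be the image of $\bm k-\bm k_0$. The $t$-integral of one term in Eq.~(\ref{De}) is $\mathbf T$ evaluated at the image of $\bm k+\bm Q$. Therefore
\begin{equation}\label{dual}
\hat{\mathbf D}(\bm k)-\hat{\mathbf D}(\bm k_0)=\frac12\sum_{\bm p\in\mathcal L+(\frac12,0)}\big[\mathbf T(\bm p+\bm u)+\mathbf T(\bm p-\bm u)-2\mathbf T(\bm p)\big].
\end{equation}
The terms are $O(p^{-3})$, which justifies exchanging sum and integral.

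We sum the row through the origin directly, and the rows at heights $\pm lh$ by Poisson's formula. Their zeroth harmonics give
\begin{equation}\label{zero}
-\mathrm{diag}(2,1)\sum_{l\ge1}\ln\Big(1-\frac{\eta^2}{l^2h^2}\Big)=-\mathrm{diag}(2,1)\ln\frac{\sin(\pi\eta/h)}{\pi\eta/h}.
\end{equation}
For the harmonic $m\ge1$, put $z=lmz_0$, $y=2\pi m\eta$ and $\varphi=2\pi m\xi$. Let $f=g-3K_0$, $\chi=zK_0$, and $\Delta g=g(z-y)+g(z+y)-2g(z)$. The contributions of the two rows are
\begin{equation}\label{harm}
\begin{aligned}
xx:&\quad-2s_{lm}\big[\Delta f\cos\varphi-2f(z)(1-\cos\varphi)\big],\\
yy:&\quad\phantom{-}2s_{lm}\big[\Delta g\cos\varphi-2g(z)(1-\cos\varphi)\big],\\
xy:&\quad\pm2\big[\chi(z-y)-\chi(z+y)\big]\sin\varphi .
\end{aligned}
\end{equation}

To find $\hat{\mathbf D}(\bm k_0)$, which is diagonal by reflection symmetry, average Eq.~(\ref{dual}) over the cell $0\le\xi\le1$, $|\eta|\le h/2$. The $\xi$-average of the central row is $-1-2\gamma_E-2\ln|2\eta|$ for $xx$, and $1-\gamma_E-\ln|2\eta|$ for $yy$. Add Eqs.~(\ref{zero}) and (\ref{harm}), and use that $\ln|2\sin(\pi\eta/h)|$ has zero mean. This gives $\hat D_{yy}(\bm k_0)=-\Lambda$, with $\Lambda$ as in Eq.~(\ref{Lam}), and
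\[
\hat D_{xx}(\bm k_0)=1+2\gamma_E-2\ln\frac\pi h-4\sum_{l,m\ge1}s_{lm}f(lmz_0)\simeq-0.45847 .
\]
Here and below we use the following values, which follow from the asymptotic series of $K_{0,1}$ and their standard remainder bounds~\cite{DLMF}:
\[
K_0(z_0)\simeq2.2795\cdot10^{-3},\qquad K_1(z_0)\simeq2.4807\cdot10^{-3},
\]
\[
\begin{array}{c|ccccc}
z/z_0&2/3&4/3&5/3&2&3\\\hline
g&0.08651&0.00283&5.0\cdot10^{-4}&8.7\cdot10^{-5}&4.5\cdot10^{-7}\\
\chi&0.06153&0.00235&&&
\end{array}
\]
The tails are controlled by $g<2\sqrt z\,e^{-z}$ for $z\ge3.6$.

By symmetry it suffices to prove Eq.~(\ref{band}) in the triangle $\xi\ge0$, $0\le\sqrt3\eta\le\frac12-\xi$. There $\eta^2\le1/12$ and $\xi\eta\le1/(16\sqrt3)$. Let $\mathbf H$ be the right side of Eq.~(\ref{dual}) without the two sites $\bm p=(\pm\frac12,0)$. Its four parts obey
\[
\begin{array}{l|ccc}
&H_{xx}\ge&H_{yy}\ge&|H_{xy}|\le\\\hline
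\text{central row}&0.63\xi^2-0.83\eta^2&0.41\xi^2&\xi\eta\\
\text{Eq.~(\ref{zero})}&4.38\eta^2&2.19\eta^2&0\\
l=m=1&-0.75\eta^2&0.60\eta^2-1.75\xi^2&2.58\xi\eta\\
\text{other }l,m&-0.04\xi^2-0.09\eta^2&-0.04\xi^2-0.09\eta^2&0.29\xi\eta
\end{array}
\]

For the first line, the horizontal distances are $X=p\pm\xi\ge1$ with $p=\frac32,\frac52,\dots$. We have $T_{yy}\ge1/2X$ and $T_{xx}\ge1/X-\eta^2/X^3$, while $\sum p^{-3}=0.414\ldots$. By convexity in $\xi^2$, the sum of $X^{-3}$ over both signs is at most $0.83+2.31\xi^2$. Finally $|\partial_XT_{xy}|\le\eta/X^3$, so the off-diagonal sum is at most $\xi\eta\sum2p/(p^2-\frac14)^2=\xi\eta$. The second line follows from $-\ln(1-x)\ge x$.

For the harmonics, all arguments exceed $3.6$. In this range $0<f<g$ and $0<\chi<g$. The Bessel recurrences show that $g''=(z+1/z)K_1$ and $K_0''$ are convex, that $0\le f''\le g''$, and that $\chi''$ decreases. Consequently $\Delta g/y^2$, $\Delta K_0/y^2$ and $[\chi(z-y)-\chi(z+y)]/y$ increase with $y$. They are bounded by their values at $\eta=0$ and $\eta^2=1/12$. For $l=m=1$ this gives the off-diagonal entry, together with
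\[
1.10\eta^2\le2\Delta g\le1.39\eta^2,\qquad2\Delta K_0\ge0.215\eta^2,\qquad2\Delta f\le0.75\eta^2 .
\]
The $xx$ term is at least $-2\Delta f$. The $yy$ term is at least $1.10\eta^2-2\pi^2\xi^2[1.39\eta^2+4g(z_0)]$, and $2.78\pi^2\xi^2\eta^2\le\xi\eta\le(\xi^2+\eta^2)/2$.

For the other harmonics put $z_-=m(l-\frac13)z_0$. The diagonal terms are at most $24g(z_-)\eta^2+8\pi^2m^2g(z)\xi^2$ in modulus, and the off-diagonal term is at most $43.6\,m\,g(z_-)\xi\eta$. The last line then follows from $\sum g(z_-)<0.0035$, $\sum m\,g(z_-)<0.0065$ and $\sum m^2g(z)<0.0005$.

Adding the four lines, and using
\[
(3.5\xi^2+1.7\eta^2)(1.6\xi^2+1.7\eta^2)\ge(3.9\xi\eta)^2,
\]
we conclude that $\mathbf H\ge(\eta^2-3\xi^2)\mathbf I$.

The two remaining sites are treated exactly. Put $\bm r_{1,2}=(\xi\mp\frac12,\eta)$, $\mathbf N=\sum_j\hat{\bm r}_j\hat{\bm r}_j/2r_j$, and $q=\mathrm{Tr}\,\mathbf N=\frac12(r_1^{-1}+r_2^{-1})$. Since $\hat D_{xx}(\bm k_0)+\Lambda>1.18$,
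\[
\hat{\mathbf D}(\bm k)+\Lambda\mathbf I\ge\mathbf B\equiv\mathbf N+\mathrm{diag}(\tau-0.82,\tau),\qquad\tau=q-2+\eta^2-3\xi^2 .
\]
With the convex function $S=r_1^3+r_2^3$,
\begin{equation}\label{det}
\det\mathbf B=\frac{\eta^2(1-1.64S)}{4r_1^3r_2^3}+\tau(q+\tau-0.82).
\end{equation}
In the triangle $r_1r_2\le\frac14+\eta^2\le\frac13$, so $q\ge\sqrt3$. Both $\bm r_j$ lie within $30^\circ$ of the horizontal, so $\partial_\xi^2q\ge\frac58(r_1^{-3}+r_2^{-3})>6$. Hence $\tau$ increases strictly with $\xi$. It decreases with $\eta$, because $\partial q/\partial\eta^2=-\frac14(r_1^{-3}+r_2^{-3})<-1$. In particular $\tau\ge\tau(0,\eta)\ge-3\eta^2$, and $\mathrm{Tr}\,\mathbf B>0$. For the determinant there are three cases.

If $\xi\ge\frac14$, then $\tau\ge\tau(\frac14,\frac1{4\sqrt3})>0.2$. Since $S\le1$, the first term of Eq.~(\ref{det}) is at least $-0.32N_{yy}\ge-0.08q$. Thus $\det\mathbf B\ge0.12q-0.124>0$.

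If $\xi\le\frac14$ and $\tau\ge0$, evaluating $S$ at the vertices of the region $\xi\le\frac14$ gives $S<0.47$. Both terms are then non-negative, and they vanish together only at $\bm u=0$.

If $\tau<0$, then $\xi<\xi_0=(\sqrt3-1)/4$, because $\tau=0.006\ldots>0$ at the boundary point $(\xi_0,\xi_0)$. The vertices now give $S<0.403$, so the first term exceeds $5.4\eta^2/(1+4\eta^2)^3$. The second is at least
\[
\tau(1.29+2\tau-\eta^2)\ge-3\eta^2(1.29-7\eta^2).
\]
By the inequality of arithmetic and geometric means,
\[
3(1.29-7\eta^2)(1+4\eta^2)^3\le3\,(12/7)^3(0.76)^4<5.1 ,
\]
so again $\det\mathbf B>0$. This proves Eq.~(\ref{band}) and its equality cases.

The second step concerns only the Coulomb energy, and we claim no novelty for it. We pass through Gaussians as in Ref.~\cite{PeSe20}; for the related uniqueness question in the plane, see Ref.~\cite{FaPe26}. The input is Theorem 1.1 of Ref.~\cite{OAI}, in the following special case. {\it For each $t>0$ and each periodic planar configuration of density $1/h$, the mean over its points of $\sum_{j\ne i}e^{-t^2r_{ij}^2}$ is at least}
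\[
\vartheta(t)=\sum_{\bm R\in\mathcal L\setminus0}e^{-t^2R^2}.
\]
Put $b=(4\pi/hn)^{1/2}$ and $\bm y_i=\bm x_i/b$, so that the area per electron is $h$. Define
\[
\vartheta_n(t)=\frac1n\sum_{i\ne j}e^{-t^2y_{ij}^2},\qquad
\Theta_n=\vartheta_n-\frac{\pi}{ht^2}\big(1-e^{-4t^2/b^2}\big),\qquad
\Theta=\vartheta-\frac\pi{ht^2}.
\]
The quantity $n(\Theta_n+1)$ is the Gaussian self-energy of the electrons together with a neutralizing background, and so is non-negative. Therefore
\begin{equation}\label{Theta}
U=\frac{n^2}2+\frac n{\sqrt\pi\,b}\int_0^\infty\Theta_n\,dt,\qquad\Theta_n\ge-\min\Big(1,\frac\pi{ht^2}\Big).
\end{equation}

A Wigner sequence minimizes $U$ to leading order, and is therefore asymptotically uniform~\cite{La72}. Cover all but a fraction $\delta$ of the unit sphere by finitely many disjoint pieces. Each piece is chosen to project onto a square in a tangent plane, with distances distorted by a factor of at most $1+\delta$. Rescale each square by $1/b$ and repeat it periodically, leaving empty corridors of width $n^{1/4}$. The copies interact negligibly, and the density is at least $1/h-o(1)$. The quoted theorem gives $\liminf\vartheta_n(t)\ge(1-\delta)\vartheta((1+\delta)t)$. Hence $\liminf\Theta_n\ge\Theta$.

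A matching upper bound comes from a zonal construction; compare Refs.~\cite{RSZ94,St26}. A cap of area $Nh$ has perimeter $\ell(N)=[4\pi hN(1-N/n)]^{1/2}$. Starting with $N_0=0$, let $m_j$ be the smallest perfect square exceeding $\ell(N_j)$, and put $N_{j+1}=N_j+m_j$. The last zone takes the $O(1)$ electrons which remain. Cut zone $j$ by meridians into $m_j$ cells of area $h$, staggered by half a cell for odd $j$. Place an electron at the centre of each cell, keeping the $O(1)$ electrons near the poles a fixed distance apart.

Across one zone $\ell$ changes by $O(1)$. The cells therefore have bounded diameter, and their sides tend to $1$ and $h$ as $\ell\to\infty$. Moreover $m_j$ changes only $O(n^{1/4})$ times. All but $o(n)$ electrons thus have neighbourhoods converging to $\mathcal L$, and $\Theta_n\to\Theta$ pointwise. For $t\ge1$, separation gives $|\Theta_n|\le C/t^2$. For $t\le1$, two neutral cells interact by at most $Ct^2e^{-t^2y_{ij}^2/2}$, so $|\Theta_n|\le C$. By dominated convergence, $\int\Theta_n\to\int\Theta$ for these trial states.

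It follows that every Wigner sequence has $\limsup\int\Theta_n\le\int\Theta$. Together with $\liminf\Theta_n\ge\Theta$ and the integrable lower bound in Eq.~(\ref{Theta}), this forces
\begin{equation}\label{L1}
\int_0^\infty|\Theta_n-\Theta|\,dt\to0 .
\end{equation}
By monotonicity, $\vartheta_n(t)\to\vartheta(t)$ for all $t$. The continuity theorem for Laplace transforms shows that the distribution of pair distances converges to that of $\mathcal L$. Thus, for some $\delta_n\to0$, only $o(n)$ pairs are closer than $1-\delta_n$, and $6n+o(n)$ ordered pairs have distance within $\delta_n$ of $1$.

Discard the electrons belonging to the close pairs. If $N_c$ of them lie in cube $c$ of a grid of diameter $\frac12$, at most $C\sum N_c^2=o(n)$ pairs of length below $2$ are lost. Each remaining electron has at most six neighbours at distance near $1$, so all but $o(n)$ have exactly six. By separation, only $o(n)$ electrons lie within any fixed distance of a discarded or deficient one. Around the others, every local limit is a planar set of minimal distance $1$ in which each point has six neighbours at distance $1$. Such a set is a copy of $\mathcal L$.

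Now fix $L$, and let $P_L$ be an $L\times L$ rhombus of $\mathcal L$. Some translate of a cubic grid of mesh $L'$ has at most $12Ln/L'$ electrons within $2L$ of its walls. Tile the local lattice in each cube by rhombi, keep those inside the cube, and let $L'$ grow slowly with $n$. This groups all but $o(n)$ electrons into disjoint {\it patches}, which converge uniformly to rigid copies of $P_L$. As $L\to\infty$, the pairs within one rhombus exhaust $\vartheta$. Equation~(\ref{L1}) then gives, for every $\epsilon>0$,
\begin{equation}\label{off}
\lim_{L\to\infty}\limsup_{n\to\infty}\frac1n{\sum_{i\ne j}}'\int_\epsilon^\infty e^{-t^2y_{ij}^2}dt=0,
\end{equation}
where the prime excludes pairs in the same patch.

For the third step, let $\mathbf D_\epsilon^L$ be the Toeplitz matrix of $\hat{\mathbf D}_\epsilon$ on $P_L$. Splitting $\mathbf T$ at $\epsilon$, and taking tangent frames adapted to the patches, we have
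\begin{equation}\label{split}
b\,\mathbf D=\bigoplus_{\rm patches}\mathbf D_\epsilon^L+\mathbf P+\mathbf Z .
\end{equation}
Here $\mathbf P$ is the matrix of $\mathbf T-\mathbf T_\epsilon$, including its diagonal. It is non-negative and has trace $4\epsilon n/\sqrt\pi$. Since $\|\mathbf G(\bm r)\|\le e^{-r^2/4}$, Eq.~(\ref{off}) shows that the remainder obeys $n^{-1}\sum_{i,j}\|\mathbf Z_{ij}\|\to0$ when $n\to\infty$ and then $L\to\infty$.

By Lidskii's inequality~\cite{Bh97}, the sum of the absolute shifts of the ordered eigenvalues is at most the trace norm of the perturbation. So $\mathbf P+\mathbf Z$ shifts the spectrum by $O(\epsilon)$ on average. Comparing traces of powers shows that, as $L\to\infty$, the eigenvalues of $\mathbf D_\epsilon^L$ are distributed like those of $\hat{\mathbf D}_\epsilon(\bm k)$, with $\bm k$ uniform in the zone. Letting $\epsilon\to0$, we find that the spectral distribution of $b\mathbf D$ converges to that of the two bands $\lambda_\pm(\bm k)$ of $\hat{\mathbf D}$. This distribution has no atoms, because $\det(\hat{\mathbf D}-\lambda\mathbf I)$ is analytic and non-constant. Since $ab=\Lambda\sqrt{\sigma_c/\sigma}$,
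\begin{equation}\label{N}
\mathcal N(\sigma)=\frac12\sum_\pm\frac{\mathrm{area}\{\bm k:\lambda_\pm(\bm k)<-\Lambda\sqrt{\sigma_c/\sigma}\}}{\text{area of the zone}} .
\end{equation}
Result (B) now follows from Eq.~(\ref{band}). The coefficient $0.4323$ fitted in Ref.~\cite{DRL} is within $0.1\%$ of $\sigma_c^{-1/2}$, but it is slightly too small to hold asymptotically.

We next consider the magnetic moment $\bm\mu=\sum_i\bm x_i\times\bm v_i$.

\medskip\noindent(C) {\it For all $n$ and $a$, every ground state has $|\bm\mu|\le17\sqrt n$.}\medskip

The bound is trivial for $n<20$, and by (A) we may assume $a\le\frac{12}5\sqrt n$. Let $\bm e$ be the direction of $\bm\mu$. Remove electron $i$ and reinsert it at a uniformly random point $\bm x$, with velocity $-\frac45\bm e\times\bm x$. Its mean Lorentz factor is $\frac54\ln3$. The mean current is divergence free, so the gradient part of $\mathbf T=\mathbf I/r-\frac12\nabla\nabla r$ drops out. The mean interaction with electron $j$ is then $1-\frac4{15}\bm e\cdot(\bm x_j\times\bm v_j)$. The energy cannot decrease, and summing over $i$ gives
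\[
2W\le na\big(\tfrac54\ln3-1\big)+n(n-1)-\tfrac4{15}(n-1)|\bm\mu| .
\]
On the other hand, Eqs.~(\ref{stab}) and (\ref{Theta}) give $2W\ge n^2-(2/\sqrt\pi+12/5)n^{3/2}$. Hence
\[
\tfrac4{15}(n-1)|\bm\mu|\le4.43\,n^{3/2}-n ,
\]
which implies (C) for $n\ge20$.

Finally, we calculate the energy of the supercritical crystal. Put $\gamma_0=(\sigma/\sigma_c)^{1/6}$.

\medskip\noindent(D) {\it Fix $\sigma$, and minimize $E$ over the velocities with the positions given by a Wigner sequence. For $\sigma\le\sigma_c$ the minimum is $E_W+o(n)$. For $\sigma>\sigma_c$ it is
\begin{equation}\label{eos}
E=E_W-\frac n2(\gamma_0-1)^2(\gamma_0+2)+o(n),
\end{equation}
and around all but $o(n)$ electrons the minimizing velocities converge to a single stripe pattern with Lorentz factor $\gamma_0$. For $\sigma>\sigma_c$ the unrestricted ground state has energy at most (\ref{eos}), and
\begin{equation}\label{move}
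\liminf_{n\to\infty}\frac1n\sum_iv_i^2\ge\frac5{12\sqrt\sigma}(\gamma_0-1)^2(\gamma_0+2).
\end{equation}}

In the spirit of Luttinger and Tisza~\cite{LuTi46}, we use $\gamma_0^3=\Lambda/ab$ to write
\begin{equation}\label{LT}
E=E_W+\sum_i\Big[\gamma_i-1-\frac{\gamma_0^3}2v_i^2\Big]+\frac{\gamma_0^3}{2\Lambda}\bm V^T(b\mathbf D+\Lambda\mathbf I)\bm V+o(n).
\end{equation}
Each bracket has its unique minimum at $\gamma_i=\max(1,\gamma_0)$. The minimum is zero for $\gamma_0\le1$, and $-\frac12(\gamma_0-1)^2(\gamma_0+2)$ otherwise. The matrices $\hat{\mathbf D}_\epsilon$ increase to $\hat{\mathbf D}$, so by compactness (Dini's argument) $\hat{\mathbf D}_\epsilon\ge-(\Lambda+o(1))\mathbf I$ uniformly as $\epsilon\to0$. Equation~(\ref{split}), with $\mathbf P\ge0$ and $v_i<1$, then bounds the quadratic form in Eq.~(\ref{LT}) below by $-o(n)$. This is the required lower bound.

For the upper bound, put on each patch the stripe pattern $(-1)^{j+l}$, where $\bm R=j\bm a_1+l\bm a_2$. Give it Lorentz factor $\gamma_0$ and an independent random sign, and leave the other electrons at rest. The interactions between patches average to zero. Within a patch, the quadratic form per site tends to the average of the longitudinal element of $\hat{\mathbf D}$ against a Fej\'er kernel centred at the edge midpoint. This kernel is $O(L^{-2})$ near the integrable singularity at $\bm k=0$. The average therefore tends to $-\Lambda$ as $L\to\infty$, which proves Eq.~(\ref{eos}). Comparing with Eq.~(\ref{stab}) gives Eq.~(\ref{move}).

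A minimizer must saturate both terms of Eq.~(\ref{LT}). Thus $\gamma_i\to\gamma_0$ for almost all electrons, and the quadratic form is $o(n)$. Fix a finite window in $\mathcal L$ containing $P_2$. Sum, over its translates, the squared distance of the velocities in the window from the span of the three stripe modes. This defines a translation-invariant form, whose symbol $\hat{\mathbf Q}(\bm k)$ is continuous and annihilates those modes. By the equality cases of Eq.~(\ref{band}) and compactness, for each $\delta>0$ there is a $C$ such that
\[
\hat{\mathbf Q}\le\delta\mathbf I+C(\hat{\mathbf D}_\epsilon+\Lambda\mathbf I)
\]
for all small $\epsilon$. By Eq.~(\ref{split}), the mean squared distance tends to zero.

Every typical local limit is therefore of the form $\sum_{j=1}^3c_j\psi_j\bm e_j$. Here the $\psi_j=\pm1$ are the three stripe patterns and the $\bm e_j$ their directions. The products $\psi_j\psi_l$ with $j<l$ are distinct non-trivial characters, and $\bm e_j\cdot\bm e_l=\pm\frac12$. The speed can be constant only if all $c_jc_l$ with $j<l$ vanish. This completes the proof of (D).

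The speed on the crystal is thus $[1-(\sigma_c/\sigma)^{1/3}]^{1/2}$, which vanishes as a square root at $\sigma_c$. The energy gain is extensive, so the ground-state energy per electron leaves the static curve. The gain (\ref{eos}) is nevertheless small. At $\sigma=\sigma_c/0.7^2$ it is $0.025$ per electron, against a Madelung term of about $1.8$. This is consistent with the weak deviation seen in Ref.~\cite{DRL}.

In summary, the Darwin interaction makes the bulk of the spherical Wigner crystal unstable exactly above the density (\ref{sc}), and the velocities on the crystal then form stripes. A finite fraction of the electrons moves in the ground state, while the magnetization per electron vanishes at least as fast as $n^{-1/2}$.

Three points remain open. Modes attached to defects, $o(n)$ in number, may become unstable before $\sigma_c$, so we have not shown that $a_c/\sqrt n$ converges. For the unrestricted minimum we have shown only that the transition lies asymptotically between $25/144$ and $\sigma_c$; a different arrangement of the positions could pre-empt the stripes. We have also not proved that $\bm\mu\ne0$. All our statements concern the classical energy (\ref{E}). As noted in Ref.~\cite{DRL}, real electrons at such densities require a quantum treatment.

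\end{document}
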